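\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newproof{proof}{Proof}
\newproof{proofmain}{Proof of Theorem~\ref{thm-main}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pred}{\mathcal{P}}
\newcommand{\tran}[1]{\xrightarrow{#1}}
\newcommand{\btran}[1]{\xhookrightarrow{#1}}
\newcommand{\step}{\hookrightarrow}
\newcommand{\adr}[1]{\langle #1 \rangle}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\Lt}{\mathit{lt}}
\newcommand{\Ge}{\mathit{ge}}

\begin{document}

\begin{frontmatter}

\title{A Simple Proof that BPA Bisimilarity is EXPTIME-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiefer proved that bisimilarity of basic process algebras (BPAs) is
EXPTIME-hard. We give a short, self-contained proof of his theorem, with the
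same restrictions on actions and dead symbols. It starts from deterministic
Turing machines and uses no games.
\end{abstract}

\begin{keyword}
basic process algebra \sep bisimilarity \sep computational complexity \sep Horn clauses
\end{keyword}

\end{frontmatter}

\section{Introduction} \label{sec-intro}

A basic task in verification is to decide whether two systems behave in the same
way, and \emph{bisimilarity} is one of the standard ways of making this precise.
This note concerns bisimilarity of \emph{basic process algebras (BPAs)}, whose
states are stacks and whose transitions replace the top symbol by a word.

Christensen, H\"uttel and Stirling~\cite{CHS95} showed that the problem is
decidable. It lies in 2EXPTIME~\cite{BCS95,Jancar13}, and in~P if every stack
can be emptied~\cite{HJM96}. As for lower bounds, Srba~\cite{Srba02} proved
PSPACE-hardness, and Kiefer~\cite{Kiefer13} raised this to EXPTIME-hardness.
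We give a simpler proof of Kiefer's theorem.

Kiefer first proves hardness of a ``hit-or-run'' game on a binary counter, by a
reduction either from alternating Turing machines or from the countdown games
of~\cite{JSL08}. He then represents each state of the game by a pair of stack
symbols, and the choices of the two players by the Or- and And-gadgets
of~\cite{CBW12}. Jan\v{c}ar, Osi\v{c}ka and Sawa~\cite{JOS18,JOS23}, building
on~\cite{JS07}, later derived hardness of countdown games from the computation
table of a deterministic machine. This takes alternating machines out of the
argument, but leaves the games and the gadgets in place.

Our proof has two parts:
\begin{itemize}
\item
We describe a computation table by three families of Horn clauses over a
counter. Using the counter as an address into the table is the idea
of~\cite{JOS18,JOS23}. Our interval test is the dual of a test
in~\cite{Kiefer13}.
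\item
We translate the clauses into a BPA. There is one reference symbol~$F$, which
can move to \emph{every} possible clause body. Each predicate~$P$ is a copy
of~$F$ from which the moves to $P$'s own bodies have been \emph{deleted}.
Bisimilarity notices the deletion exactly when one of these bodies is true.
\end{itemize}
The main simplification is in the second part. One construction handles
conjunction and disjunction together, and its correctness follows by comparing
sets of successors, without strategies or finite approximations of
bisimilarity. The encoding of the counter on the stack is taken
from~\cite{Srba02,Kiefer13}. Asking whether an extra move can be matched by
some other move is also the principle of ``defender's forcing''~\cite{JS08},
and comparison with reference states appears in the P-hardness proof for finite
systems~\cite{BGS92}. We do not rely on any result from these papers.

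\section{Preliminaries} \label{sec-prel}

We write $\N = \{0,1,2,\ldots\}$.
A \emph{BPA} has a finite set~$\Gamma$ of \emph{stack symbols}, a finite
set~$\Sigma$ of \emph{actions}, and finitely many \emph{rules}
$X \btran{a} \alpha$, where $X \in \Gamma$, $a \in \Sigma$ and
$\alpha \in \Gamma^*$. Its \emph{states} are the words in~$\Gamma^*$. The rule
$X \btran{a} \alpha$ yields a transition $X\beta \tran{a} \alpha\beta$ for every
$\beta \in \Gamma^*$, and we call $\alpha\beta$ an \emph{$a$-successor}
of~$X\beta$. A symbol without rules is called \emph{dead}.

A symmetric relation~$R$ on states is a \emph{bisimulation} if, whenever
$\alpha \mathrel{R} \alpha'$ and $\alpha \tran{a} \beta$, some transition
$\alpha' \tran{a} \beta'$ satisfies $\beta \mathrel{R} \beta'$.
\emph{Bisimilarity}, written~$\sim$, is the largest bisimulation. It is an
equivalence relation, and two states are bisimilar exactly when, for each
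action~$a$, their $a$-successors represent the same $\sim$-classes. Moreover,
\begin{equation} \label{eq-cong}
 \alpha \sim \alpha' \quad\text{implies}\quad \gamma\alpha \sim \gamma\alpha'
 \quad\text{for all } \gamma \in \Gamma^*,
\end{equation}
since the set of all such pairs $(\gamma\alpha,\gamma\alpha')$ is a bisimulation.

\section{Main Result} \label{sec-main}

An instance of the \emph{BPA bisimilarity problem} consists of a BPA and two of
its stack symbols $X,X'$. The question is whether $X \sim X'$.

\begin{theorem}[Kiefer~\cite{Kiefer13}] \label{thm-main}
Deciding BPA bisimilarity is EXPTIME-hard for each of the following classes:
\begin{itemize}
\item[(a)] BPAs with two actions and no dead symbol;
\item[(b)] BPAs with one action and one dead symbol.
\end{itemize}
\end{theorem}

Section~\ref{sub-clauses} expresses a computation by clauses, and
Section~\ref{sub-bisim} turns the clauses into a BPA.

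\subsection{Horn Clauses On a Succinct Counter} \label{sub-clauses}

Let $\Pred$ be a finite set of \emph{predicates} with two distinguished elements
$F$ and~$E_0$, and let $D \subseteq \N$ be a finite set of \emph{offsets} with
$0 \in D$. An \emph{atom} is a pair $(Q,k) \in \Pred \times D$. A \emph{body} is
any nonempty set of at most four atoms. A \emph{clause} $P \leftarrow B$
consists of a \emph{head} $P \in \Pred \setminus \{E_0\}$ and a body~$B$.
A \emph{program} consists of $\Pred$, $D$, a number $K \in \N$, and a set of
clauses such that
\begin{center}
$F$ occurs in no clause, and no two clauses have the same body.
\end{center}
All numbers are written in binary.

Suppose that a truth value $P(n)$ is assigned to every $P \in \Pred$ and
$n \in \N$. An atom $(Q,k)$ \emph{holds at}~$n$ if $Q(n+k)$ is true, and a body
holds at~$n$ if all its atoms do. The assignment is a \emph{solution} of the
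program if, for all $n \in \N$ and all $P \ne E_0$,
\begin{align}
 E_0(n) &\iff n \ne K, \label{eq-sol-E} \\
 P(n)   &\iff \text{$B$ holds at $n$ for some clause $P \leftarrow B$.} \label{eq-sol-P}
\end{align}
This is the ``if and only if'' reading of clauses known from logic
programming~\cite{Clark78}. A program may have several solutions. The next
proposition applies to all of them, so we will never need to know which one the
BPA realises.

\begin{proposition} \label{prop-clauses}
Let $L$ be a language in EXPTIME. From a word~$w$ one can compute in polynomial
time a program with a predicate~$A$ such that, in every solution, $A(0)$ is true
if and only if $w \in L$.
\end{proposition}

\begin{proof}
Fix a deterministic Turing machine that decides~$L$ within $T := 2^{p(|w|)}$
steps, where $p$ is a polynomial over~$\N$. It has one tape, indexed by~$\Z$,
and both the head and the input start at cell~$0$. We may assume that it accepts
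by entering a designated state at cell~$0$, with that cell blank, and that a
halting configuration repeats forever.

The \emph{content} $c(t,i)$ of cell~$i$ at time~$t$ is its tape letter, paired
with the control state if the head is there. Let $C$ be the finite set of
possible contents. There are $A \in C$ and $f \colon C^3 \to C$, depending only
on the machine, such that $w \in L$ if and only if $c(T,0) = A$, and
\[
 c(t,i) = f\bigl(c(t-1,i-1),\ c(t-1,i),\ c(t-1,i+1)\bigr)
 \quad\text{for } t \ge 1.
\]

Only the triangle $\Delta := \{(t,i) \mid 0 \le t \le T,\ |i| \le T-t\}$ matters
for $c(T,0)$. Give each $(t,i) \in \Delta$ the \emph{address}
\[
 \adr{t,i} := 2T(T-t) + i .
\]
Put $b := 2p(|w|)+2$ and $N := 2^b = 4T^2$. All addresses lie in
$\{0,\ldots,N-1\}$. Those with $t = 0$ are at least $H := 2T^2 - T$, and those
with $t \ge 1$ are at most $(2T+1)(T-1) = H-1$.

The predicates of the program are $F, E_0, \ldots, E_b$ and the elements of~$C$.
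Its offsets are those that appear in the clauses below, and $K := 2N-1$.

\emph{Comparisons.} We include the clauses
\begin{equation} \label{cl-double}
 E_{j+1} \leftarrow \{(E_j,0),\ (E_j,2^j)\} \qquad (0 \le j < b).
\end{equation}
By induction on~$j$, in every solution $E_j(n)$ is true if and only if
$K \notin \{n, \ldots, n+2^j-1\}$. So $E_b(n)$ says that $n < N$ or $n \ge 2N$.
Hence, for $0 \le n < N$ and $0 \le k \le N$,
\begin{align*}
 \Lt(k) &:= (E_b,\,N-k)  &&\text{holds at $n$ if and only if $n < k$,} \\
 \Ge(k) &:= (E_b,\,2N-k) &&\text{holds at $n$ if and only if $n \ge k$.}
\end{align*}

\emph{The initial row.} The sequence $c(0,-T), \ldots, c(0,T)$ splits into at
most $|w|+3$ maximal blocks of equal contents. For each block, say with
content~$d$ and addresses $\ell, \ldots, r-1$, we include
\begin{equation} \label{cl-init}
 d \leftarrow \{\Ge(\ell),\ \Lt(r)\}.
\end{equation}

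\emph{The other rows.} For all $x,y,z \in C$ we include
\begin{equation} \label{cl-step}
 f(x,y,z) \leftarrow \{(x,2T-1),\ (y,2T),\ (z,2T+1),\ \Lt(H)\}.
\end{equation}

These clauses have pairwise different bodies, do not mention~$F$, and can be
written down in polynomial time. We show by induction on~$t$ that every solution
satisfies
\[
 d(\adr{t,i}) \iff d = c(t,i)
 \qquad\text{for all } d \in C \text{ and } (t,i) \in \Delta .
\]
Let $n := \adr{t,i}$. If $t = 0$, then $n \ge H$, so no body
in~\eqref{cl-step} holds at~$n$. Exactly one body in~\eqref{cl-init} does, and
its head is $c(0,i)$. If $t \ge 1$, then $n < H$, so no body in~\eqref{cl-init}
holds at~$n$. For $e \in \{-1,0,1\}$, the number $n+2T+e$ is the address of
$(t-1,i+e) \in \Delta$. By the induction hypothesis, exactly one body
in~\eqref{cl-step} holds at~$n$, namely the one listing the contents of these
three cells. Its head is $c(t,i)$.

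Since $\adr{T,0} = 0$, the proposition follows.
\qed
\end{proof}

\subsection{From the Clauses to BPA Bisimilarity} \label{sub-bisim}

Given a program, choose the least~$h$ such that $2^h$ exceeds $K$ and all
offsets. The stack symbols of our BPA are $\bot, \#_0, \ldots, \#_h$, the
predicates, and \emph{all} bodies, whether or not they occur in a clause. For
Theorem~\ref{thm-main}(a) we give~$\bot$ the single rule
$\bot \btran{a'} \bot$, and for~(b) we leave it dead. All other rules carry one
action $a \ne a'$, which we omit from the notation; ``successor'' means
$a$-successor.

The counter is that of~\cite{Srba02,Kiefer13}. The symbol~$\#_i$ has
\emph{weight}~$2^i$ and the single rule $\#_i \step \#_0 \cdots \#_{i-1}$, whose
right-hand side has total weight $2^i-1$ (for $i=0$ it is the empty
word~$\varepsilon$). A \emph{numeral of value}~$n$ is a state $\alpha\bot\beta$
in which $\alpha \in \{\#_0,\ldots,\#_h\}^*$ has total weight~$n$. Such a state
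deterministically performs $a$ exactly $n$~times, after which $\bot$ stays on
top. So two numerals are bisimilar if and only if their values agree. Let
$\num{n} := (\#_0)^n\bot$. For $k < 2^h$, let $[k]$ be the word of weight~$k$
that lists one symbol~$\#_i$ for each $1$ in the binary expansion of~$k$.

The remaining rules are as follows, where $P$ ranges over all predicates and $B$
over all bodies:
\begin{align*}
 P &\step \varepsilon, \\
 P &\step [K]\bot && \text{unless $P = E_0$,} \\
 P &\step B       && \text{unless $P \leftarrow B$ is a clause of the program,} \\
 B &\step Q\,[k]  && \text{for each $(Q,k) \in B$.}
\end{align*}
There are at most $(|\Pred| \cdot |D|)^4$ bodies, so the BPA can be computed in
polynomial time. We define an assignment of truth values by
\begin{equation} \label{eq-def}
 P(n) \quad:\Longleftrightarrow\quad P\,\num{n} \not\sim F\,\num{n} .
\end{equation}

Three observations will be used.
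\begin{itemize}
\item[(i)]
Every successor of $P\,\num{n}$ is a successor of $F\,\num{n}$. Call a state
\emph{matched by} $P\,\num{n}$ if it is bisimilar to a successor of
$P\,\num{n}$. Then $P(n)$ is true if and only if some successor of $F\,\num{n}$
is not matched by $P\,\num{n}$.
\item[(ii)]
Up to bisimilarity, the successors of $B\,\num{n}$ are the states
$Q\,\num{n+k}$ with $(Q,k) \in B$. This follows from
$[k]\,\num{n} \sim \num{n+k}$ and~\eqref{eq-cong}.
\item[(iii)]
No state $B\,\num{n}$ is bisimilar to a numeral, because it can perform~$a$
forever: every body has a rule that puts a predicate on top, and every predicate
has a rule leading to the body $\{(F,0)\}$.
\end{itemize}

The key point is that a true predicate differs not only from~$F$ but from all
other predicates.

\begin{lemma} \label{lem-unique}
If $P(n)$ is true and $P\,\num{n} \sim Q\,\num{m}$ for a predicate~$Q$, then
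$m = n$ and $Q = P$.
\end{lemma}

\begin{proof}
The values of the numerals among the successors of $P\,\num{n}$ form the set
$\{n\}$ or $\{n,K\}$. For $Q\,\num{m}$ they form $\{m\}$ or $\{m,K\}$. By~(iii)
the two sets are equal. So $\{n\} \setminus \{K\} = \{m\} \setminus \{K\}$,
which gives $m = n$.

Suppose that $Q \ne P$. No two clauses share a body, so each rule of~$F$ is
withheld from at most one predicate. Hence each successor of $F\,\num{n}$ is a
successor of $P\,\num{n}$ or of $Q\,\num{n}$. As
$P\,\num{n} \sim Q\,\num{n}$, it is matched by $P\,\num{n}$ in either case.
By~(i), $P(n)$ is false, a contradiction.
\qed
\end{proof}

\begin{lemma} \label{lem-solution}
The assignment~\eqref{eq-def} is a solution of the program.
\end{lemma}

\begin{proof}
The only successor of $F\,\num{n}$ that $E_0\,\num{n}$ lacks is
$[K]\bot\num{n}$, a numeral of value~$K$. The only numeral among the successors
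of $E_0\,\num{n}$ is~$\num{n}$. So (i) and~(iii) give~\eqref{eq-sol-E}.

For $P \ne E_0$, the successors of $F\,\num{n}$ that $P\,\num{n}$ lacks are the
states $B\,\num{n}$ for the clauses $P \leftarrow B$. Fix such a clause. By~(i),
condition~\eqref{eq-sol-P} follows once we show that $B$ holds at~$n$ if and
only if $B\,\num{n}$ is not matched by $P\,\num{n}$.

Suppose that some atom $(Q,k) \in B$ fails at~$n$, that is,
$Q\,\num{n+k} \sim F\,\num{n+k}$. Let $B'$ be obtained from~$B$ by replacing
this atom with $(F,k)$. Then $B\,\num{n} \sim B'\,\num{n}$ by~(ii). Since $B'$
mentions~$F$, it occurs in no clause, so $P \step B'$ is a rule. Thus
$B\,\num{n}$ is matched.

Suppose instead that $B$ holds at~$n$, and let $B'$ be any body with
$B\,\num{n} \sim B'\,\num{n}$. By~(ii) and Lemma~\ref{lem-unique}, an atom
of~$B$ and an atom of~$B'$ yield bisimilar successors only if they are the same
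atom. Each successor on either side has a bisimilar partner on the other, so
$B' = B$. But $P \step B$ is not a rule, and all successors of $P\,\num{n}$ that
are not of the form $B'\,\num{n}$ are numerals, which (iii) excludes. Thus
$B\,\num{n}$ is not matched.
\qed
\end{proof}

\begin{proofmain}
Let $L$ be in EXPTIME. Given~$w$, build the program of
Proposition~\ref{prop-clauses} and its BPA. Add two symbols $X,X'$ with the
rules $X \step A\bot$ and $X' \step F\bot$. Since $\bot = \num{0}$,
Lemma~\ref{lem-solution} and Proposition~\ref{prop-clauses} give
\[
 X \sim X' \iff A\,\num{0} \sim F\,\num{0}
 \iff A(0) \text{ is false} \iff w \notin L .
\]
Every symbol other than~$\bot$ has a rule, so the BPA belongs to class (a)
or~(b), according to the choice made for~$\bot$. As EXPTIME is closed under
complement, the theorem follows.
\qed
\end{proofmain}

\section{Remarks}

\subsection{Comparison with the Earlier Proofs}

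The clauses \eqref{cl-double}--\eqref{cl-step} replace the simulation of an
alternating machine in~\cite{Kiefer13}, with its claims, challenges and
two-phase digit check. Because we follow only the triangle~$\Delta$, they also
need no tests for the ends of a row, such as those in~\cite{JOS18}.

The four rule schemes for predicates and bodies replace the twenty-two gadget
rules and the two rules for the final state in~\cite{Kiefer13}. There, an
induction over the finite approximations of bisimilarity identifies the
bisimilar pairs with the winning positions of a game that has infinite plays.
Here it suffices to check the local conditions \eqref{eq-sol-E}
and~\eqref{eq-sol-P}. The price is a larger BPA, though still of polynomial
size, since every possible body becomes a stack symbol.

\subsection{Fully Probabilistic BPAs}

In a separate theorem, Kiefer uses his gadgets to obtain the same lower bound
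for fully probabilistic BPAs. We do not reprove that extension. Our construction
depends on the fact that deleting one of two bisimilar successors goes
unnoticed, and this fails once successors carry probabilities.

\end{document}
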